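\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The Optimal Trace Complexity of Network Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An epidemic starts at a random node of a hidden graph with $n$ nodes and maximum degree $\Delta$. It crosses each edge with probability $p$, after an exponential delay, and we observe only the infection times. We determine, up to a constant factor and for all $\Delta\ge2$ and $p$, how many such traces are needed to recover the graph exactly: the answer is $\Theta\big(n(\Delta/\log\Delta+1/p)\log n\big)$. This improves both the upper and the lower bound of Abrahao, Chierichetti, Kleinberg and Panconesi, and it shows that their First-Edge algorithm misses the optimum by a factor of order $\log\Delta$ when $p=1$. When the graph is connected and $p=1$, so that each trace reaches every node, the answer is $\Theta(\Delta^2\log n/\log\Delta)$ for all $\Delta\ge3$. The previous unconditional bound in this case was $O(\Delta^9\log^2\Delta\log n)$, with running time exponential in $\Delta$. Both of our upper bounds are attained in polynomial time, and neither requires incoherence or correlation decay.
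\end{abstract}

\section{Introduction}

It is often easy to record when a rumor or a disease reaches each member of a population, and hard to record who passed it to whom. The list of infection times from one outbreak is called a \emph{trace}, and \emph{network inference} is the task of recovering the contact graph from independent traces. Abrahao, Chierichetti, Kleinberg and Panconesi~\cite{ACKP} asked how many traces this takes in the continuous-time model of~\cite{GLK}. In that model the source is a uniformly random node, and each edge transmits with probability $p$ after an exponential delay. We take the \emph{trace complexity} of a class of graphs to be the least number of traces from which some algorithm recovers each graph of the class exactly, with probability at least $2/3$.

For graphs with $n$ nodes and maximum degree $\Delta$, it is shown in~\cite{ACKP} that $O(n(\Delta+1/p)\log n)$ traces suffice and that $\Omega(n\Delta/\log^2\Delta)$ are necessary when $p=1$. The upper bound comes from the \emph{First-Edge} algorithm, which joins the first two nodes of each trace and discards everything else. The same paper considers \emph{complete} traces, which arise when $p=1$ and the graph is connected. It shows that $O(\Delta^9\log^2\Delta\log n)$ of these suffice, by a search over all candidate neighborhoods. It leaves three questions open: the true complexity for general graphs, the true dependence on $\Delta$ for complete traces, and whether running time exponential in $\Delta$ can be avoided.

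{\bf Overview of results.} We answer all three questions. In both theorems $n$ is larger than an absolute constant, and the constants in $\Theta(\cdot)$ are absolute.

\begin{theorem}\label{thm:general}
For all $2\le\Delta\le n-1$ and $0<p\le1$, the trace complexity of graphs with $n$ nodes and maximum degree at most $\Delta$ is
\[
\Theta\left(n\left(\frac{\Delta}{\log\Delta}+\frac1p\right)\log n\right).
\]
\end{theorem}

\begin{theorem}\label{thm:complete}
For $p=1$ and all $3\le\Delta\le n-1$, the trace complexity of connected graphs with $n$ nodes and maximum degree at most $\Delta$ is
\[
\Theta\left(\frac{\Delta^2}{\log\Delta}\,\log n\right).
\]
The upper bound also holds if the sources are drawn independently from an arbitrary unknown distribution.
\end{theorem}

Our algorithms run in time polynomial in $n$ and in the number of traces. For any fixed $c$, their failure probability can be made at most $n^{-c}$ at the cost of a constant factor. As a special case, $\Theta(n^2)$ traces are necessary and sufficient for arbitrary graphs when $p=1$, whereas First-Edge needs order $n^2\log n$ traces on the clique.

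{\bf Where the information lies.} The following heuristic explains the factor $\log\Delta$. Consider two nodes $u,v$ of a clique of size $\Delta$, with $p=1$ and delays of mean one. The number of infected nodes doubles in time about $1/\Delta$. While it is near $2^j$, node $u$ is infected with probability about $2^j/\Delta$. If that happens, the edge $\{u,v\}$ raises the infection rate of $v$ from $2^j$ to $2^j+1$, which yields information of order $2^{-j}/\Delta$ before the next doubling. So each doubling contributes about $\Delta^{-2}$. First-Edge collects the contribution of one doubling, and there are $\log\Delta$ of them.

To collect them all in an arbitrary graph, we must detect a change of $1$ in a large rate that we do not know. We learn approximate rates for $u$ and $v$ online and correlate the two residuals over short time windows. The errors of the learned rates then enter mainly through their product, so a crude approximation is enough. It remains to prove that no graph offers less information than the extremal examples. This requires two estimates on how fast an epidemic can sweep through a set of nodes (Lemmas~\ref{lem:paths} and~\ref{lem:growth}).

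Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:test} develops the test for a single edge. Sections~\ref{sec:general} and~\ref{sec:complete} prove Theorems~\ref{thm:general} and~\ref{thm:complete}, and Section~\ref{sec:conclusion} lists open problems. One calculation is postponed to Appendix~\ref{app:clique}.

\section{Related Work}\label{sec:related}

The closest work is~\cite{ACKP}. We know of no later improvement of its bounds that does without further hypotheses. We reuse its First-Edge algorithm for pairs that are easy to decide. Our lower bounds use its hard instance, a clique with one edge removed. We compute the divergence for this instance to the right order and then hide the missing edge among many candidates.

Daneshmand, Gomez-Rodriguez, Song and Sch\"olkopf~\cite{DGSS} analyze $\ell_1$-regularized maximum likelihood in a more general continuous-time model, with directed edges and unequal rates. They obtain $O(\Delta^3\log n)$ traces under eigenvalue, incoherence and regularity conditions, and $O(\Delta^2\log n)$ if the first two conditions also hold for the sample Hessian. Their constants depend on the parameters in these conditions. Park and Honorio~\cite{PH} prove a lower bound of order $\Delta\log n$ for a two-layer continuous-time model and ask whether it can be matched. In the model studied here, Theorem~\ref{thm:complete} rules out such an upper bound.

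In discrete time, Netrapalli and Sanghavi~\cite{NS} obtain $O(\Delta^2\log n)$ under correlation decay, and Pouget-Abadie and Horel~\cite{PAH} obtain $O(\Delta\log n)$ under a restricted eigenvalue condition. Other work treats noisy timestamps~\cite{HC}, or recovers high-degree nodes~\cite{MS} or a planted dense subgraph~\cite{DMT} from very few traces.

Several of our tools are borrowed. Testing with a product of residuals is the idea behind double machine learning~\cite{CCD} and the generalised covariance measure~\cite{SP}. Christgau, Petersen and Hansen~\cite{CPH} developed it for counting processes. Our online learner is the unnormalized exponentiated gradient method~\cite{KW} with entropic projections~\cite{HW}. Klivans and Meka~\cite{KM} used multiplicative updates to learn graphical models, and Bresler, Gamarnik and Shah~\cite{BGS} used short time windows to learn a graph from Glauber dynamics. The proof of Lemma~\ref{lem:growth} modifies edge lengths along a geodesic, a technique familiar in first-passage percolation~\cite{BK}.

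\section{Cascade Model}\label{sec:model}

Let $G=(V,E)$ have $n$ nodes and maximum degree at most $\Delta$. Each edge receives an independent length, which is $\infty$ with probability $1-p$ and otherwise exponential with rate $\lambda$. Let $\dist$ be the resulting shortest-path distance. A source $z$ is chosen independently, and uniformly unless we say otherwise. The trace consists of the times $t_w=\dist(z,w)\in[0,\infty]$ for $w\in V$. The algorithm knows $V$, $\Delta$, $p$ and $\lambda$.

We multiply all times by $p\lambda$. A length $\xi$ then has density $e^{-t/p}\le1$ on $(0,\infty)$, and its hazard rate is
\[
\varphi(t)=\frac1{p+(1-p)e^{t/p}}\in[e^{-t/p},1].
\]
In particular $\varphi\equiv1$ when $p=1$. Put
\[
X_w(t)=\ind[t_w<t],\qquad Y_w(t)=\varphi(t-t_w)X_w(t),
\]
and let $dN_w$ be the unit mass at $t_w$, restricted to $(0,\infty)$. Given the history before time $t$, the edges between uninfected nodes have their original law, and the residual lengths of the edges leaving the infected set are independent. Hence $N_u$ has intensity $\ind[t\le t_u]\sum_{w\sim u}Y_w(t)$.

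Paths are always self-avoiding. A path with $k$ edges has length at most $t$ with probability at most $t^k/k!$. Summing over paths gives, for $u\ne v$,
\begin{equation}\label{eq:count}
\E\,\#\{\text{paths from $u$ of length}\le t\}\le e^{\Delta t},\qquad \Pr[\dist(u,v)\le t]\le e^{\Delta t}/\Delta .
\end{equation}
Define $g_u(t)=\sum_{w\ne u}\Pr[\dist(u,w)\le t]$. Splitting off the last edge of a path from $u$ to $v$ gives
\begin{equation}\label{eq:lastedge}
\Pr[\dist(u,v)\le t]\le t\,(1+g_u(t)).
\end{equation}
We write $F\lesssim F'$ if $F\le CF'$ for an absolute constant $C$. The letter $\eps$ denotes a small absolute constant, at most $1/100$. In Section~\ref{sec:test} the implied constants do not depend on $\eps$. Its value is fixed at the end of that section.

\section{A Test for One Edge}\label{sec:test}

Fix distinct nodes $u,v$. Let $A=\ind[\{u,v\}\in E]$, $W=V\setminus\{u,v\}$ and $\sigma=\min(t_u,t_v)$. Let $a,b\in\{0,1\}^W$ indicate the neighbors of $u$ and of $v$ in $W$. Dot products are taken over $W$. Put
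\[
\alpha=a\cdot Y,\qquad \beta=b\cdot Y,\qquad \kappa_u(t)=Y_v(t)\ind[t\le t_u].
\]
The intensity of $N_u$ is then $\alpha\ind[t\le t_u]+A\kappa_u$. Throughout this section, each definition or claim has a mirror image in which $u,a,x,\alpha$ are exchanged with $v,b,y,\beta$. We state only one of the two.

\subsection{The Residual Algorithm}

The test has two parameters, a maximum window length $h>0$ and a horizon $T\in(0,\infty]$. They are \emph{admissible} if
\[
h\le\eps,\qquad \varphi\ge\tfrac12\ \text{ on }[0,T+h],\qquad g_u(h)\le\eps,\qquad g_v(h)\le\eps .
\]
In that case $\Pr[\xi\le h]\ge h/4$, so $u$ and $v$ have degree at most $d:=4\eps/h$. Thus $a$ and $b$ belong to
\[
\cK=\{x\in[0,1]^W:\ \|x\|_1\le d\}.
\]
The algorithm maintains guesses $x,y\in\cK$ for $a,b$. From the current guesses and one trace it computes the following quantities.

{\bf Residuals.} Let $R(t)=(x+y)\cdot X(t)$, which is nondecreasing and at most $2d$, and let $\psi=1/(1+R)$. A time $t$ is \emph{active} if $R(t)\ge1/8$, and $\chi(t)$ is the indicator of this event. The predicted rate of $u$ and its residual are
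\[
\hat\alpha=\chi\,(x\cdot Y),\qquad dM_u(t)=dN_u(t)-\hat\alpha(t)\ind[t\le t_u]\,dt .
\]

{\bf Windows.} An active time has \emph{level} $\lfloor\log_2R(t)\rfloor\ge-3$, and an inactive time has level $-4$. An \emph{epoch} is a maximal interval of constant level. The \emph{age} of $t$ is the time elapsed since its epoch began. Put
\[
H(t)=\chi(t)\min\{h,\operatorname{age}(t)\},\qquad J_s=(s,s+H(s)] .
\]
The windows $J_s$ are therefore short when $R$ is growing quickly. Let $\zeta$ be the minimum of $\sigma$, $T$, and the first time $t$ at which $\int_0^t\chi R=9$.

{\bf Statistics.} Define
\[
F_v(s)=\int_{J_s}\psi\,dM_v,\qquad Z_{uv}=\int_{(0,\zeta]}F_v(s)\,dM_u(s),\qquad D_{uv}=\int_{(0,\zeta]}\Big(\int_{J_s}\psi\kappa_v\,dt\Big)\,dN_u(s),
\]
and let $Z=Z_{uv}+Z_{vu}$ and $D=D_{uv}+D_{vu}$. We will see that $\E Z$ is close to $A\,\E D$.

{\bf Gradients.} Writing $|\cdot|$ for Lebesgue measure, put
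\[
\omega_0=H+h(1-\chi),\qquad \omega(t)=\omega_0(t)\ind[t\le\zeta]+\big|\{s\in(0,\zeta]:t\in J_s\}\big|,
\]
\[
\nabla^u_w=\frac1h\int\omega\psi Y_w\,dM_u\qquad(w\in W).
\]
The values of $\psi,\hat\alpha,H$ and $\omega$ at time $t$ depend only on the history before $t$.

\begin{algorithm}
\begin{algorithmic}[1]
\REQUIRE Nodes $u,v$, parameters $h,T$, and $\ell$ traces.
\STATE Set $x_w=y_w=1/n$ for all $w\in W$.
\FOR{$i=1,\dots,\ell$}
\STATE From $x,y$ and trace $i$, compute $Z_i=Z$, $D_i=D$, $\nabla^u$ and $\nabla^v$.
\STATE Set $x_w\gets\min\{1,\theta x_w\exp(\eps\nabla^u_w)\}$ for all $w$, using the largest $\theta\le1$ that gives $x\in\cK$.
\STATE Update $y$ in the same way from $\nabla^v$.
\ENDFOR
\STATE Report that $\{u,v\}$ is an edge if and only if $\sum_iZ_i>\frac12\sum_iD_i$.
\end{algorithmic}
\caption{The Residual algorithm for one pair of nodes.}\label{alg:test}
\end{algorithm}

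The guarantee for Algorithm~\ref{alg:test} is expressed through the epidemic in $G^\circ=G-\{u,v\}$, whose distances we denote by $\dist^\circ$. Let $B\subseteq W$ be the set of nodes adjacent to $u$ or $v$. For a source $z\in W$ let
\[
\nu(t)=\#\{w\in B:\dist^\circ(z,w)<t\},
\]
and let $\nu\equiv0$ if $z\in\{u,v\}$. For integers $j\ge0$ define
\[
I_j=\Big\{t\in(0,T]:\ 2^j\le\nu(t)<2^{j+1},\ \int_0^t\nu\le1\Big\},\qquad f(L)=L\min\{L,h\},\qquad S=\E\sum_{j\ge0}f(|I_j|).
\]
The function $f$ is superadditive, and
\begin{equation}\label{eq:f}
f(\theta L)\ge\theta^2f(L)\quad(0\le\theta\le1),\qquad f(L)\ge r(L-r)\quad(0\le r\le h).
\end{equation}

\begin{theorem}\label{thm:test}
There is an absolute constant $\eps>0$ such that for every $c\ge1$ there is a constant $C$ with the following property. Suppose that $(h,T)$ is admissible and that the sources are drawn independently from any fixed distribution. If $\ell S\ge C\ln n$, then Algorithm~\ref{alg:test} errs with probability at most $n^{-c}$.
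\end{theorem}

\subsection{Analysis of the Algorithm}

In the next four lemmas $x,y\in\cK$ are fixed, and expectations refer to a single trace. Let
\[
e_u=(\alpha-\hat\alpha)\ind[t\le t_u],
\]
so that $dM_u$ has drift $(e_u+A\kappa_u)\,dt$. We measure everything in terms of
\[
\cA=\E\int_0^\zeta H,\qquad \cE=\E\int\omega\psi\,(e_u^2+e_v^2),\qquad U=\cA+\cE .
\]
The plan is to show that $U\gtrsim S$, that the test works if the error $\cE$ is a small fraction of $U$, and that the updates make it so on average.

We will use the following facts freely. All relevant times lie in $(0,T+h]$, where $X_w/2\le Y_w\le X_w$. Hence $\alpha,\beta\in\{0\}\cup[\frac12,d]$, and $R/2\le\hat\alpha+\hat\beta\le R$ at active times. Every time in a window is active, $\omega\le2h$, and $\int\chi\omega=2\int_0^\zeta H$. Finally, the measure $|dM_u|=dN_u+\hat\alpha\ind[t\le t_u]\,dt$ has mass at most $1+9+dh\le11$ on $(0,\zeta+h]$, and $\omega$ vanishes after time $\zeta+h$.

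\begin{lemma}\label{lem:US}
For all $x,y\in\cK$ we have $U\gtrsim S$.
\end{lemma}

\begin{proof}
Condition on a source in $W$ and on the lengths in $G^\circ$. Let $\zeta^\circ=\sup\{t\le T:\int_0^t\nu\le1\}$. The hazard rate of $\sigma$ is at most $2\nu$, so $\sigma\ge\zeta^\circ$ with probability at least $e^{-2}$. Assume this event. Up to time $\zeta^\circ$ the trace agrees with the epidemic in $G^\circ$, and $\nu/2\le\alpha+\beta\le2\nu$. Put $\Gamma=\chi+\psi(e_u^2+e_v^2)$. Since $U\ge\E\int_0^\zeta\omega_0\Gamma$, it suffices to show that
\begin{equation}\label{eq:pathwise}
\int_0^\zeta\omega_0\Gamma\gtrsim\sum_jf(|I_j|).
\end{equation}
Note that every measurable subset $I$ of a single epoch satisfies $\int_I\omega_0\ge\int_0^{|I|}\min\{h,s\}\,ds\ge f(|I|)/2$.

Suppose first that $\zeta\ge\zeta^\circ$. Let $I_{ij}$ be the part of $I_j$ at level $i$. We claim that $\Gamma\gtrsim2^{|i-j|}$ on $I_{ij}$. If $i=-4$, then $\psi\ge8/9$ and $e_u+e_v=\alpha+\beta\ge2^{j-1}$. If $i\ge-3$ and $|i-j|<4$, the term $\chi$ suffices. In the remaining case $\psi\gtrsim2^{-i}$ and $|e_u+e_v|\ge2^{\max(i,j)-2}$. This proves the claim. Since $\sum_{k\in\mathbb Z}2^{-|k|/2}<6$, for each $j$ there is an $i$ with $|I_{ij}|\ge\frac16\,2^{-|i-j|/2}|I_j|$. By~\eqref{eq:f} this $i$ satisfies $2^{|i-j|}f(|I_{ij}|)\ge f(|I_j|)/36$, and~\eqref{eq:pathwise} follows.

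Suppose now that $\zeta<\zeta^\circ$. Then $\int_0^\zeta\chi R=9$ and $\int_0^\zeta\nu\le1$. So the active times $t\le\zeta$ with $R\ge8\nu$ contribute at least $1$ to the first integral. If $L_i$ is the measure of such times at level $i$, then $\sum_i2^iL_i\ge1/2$. At these times $|e_u+e_v|\ge R/4$, so $\Gamma\gtrsim R$. The levels that occur satisfy $\sum_i2^i\le4d\le1/h$. Applying~\eqref{eq:f} with $r=h/4$ gives
\[
\int_0^\zeta\omega_0\Gamma\gtrsim\sum_i2^if(L_i)\ge\frac h4\Big(\frac12-\frac14\Big).
\]
On the other hand $\sum_jf(|I_j|)\le h\sum_j|I_j|\le h$.
\end{proof}

Consider a history before time $s$ in which $u$ and $v$ are uninfected and $s\le\zeta$. Write $\E_s$ for expectation given this history, and $\E_s^u$ for expectation given this history and $t_u=s$. Since $t_u$ has hazard rate $\alpha$ before $\sigma$, every bounded random function $F$ satisfies
\begin{equation}\label{eq:palm}
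\E\int_{(0,\zeta]}F\,dN_u=\E\int_0^\zeta\alpha(s)\,\E_s^uF(s)\,ds,\qquad \E\int_0^\zeta\hat\alpha F=\E\int_0^\zeta\hat\alpha(s)\,\E_sF(s)\,ds .
\end{equation}
Call $s$ \emph{calm} if $J_s$ is contained both in $(0,\zeta]$ and in the epoch of $s$. Let $\pi(s)$ be the conditional probability of this event under $\E_s$. Put
\[
\Lambda(s)=\int_{J_s}\psi e_v,\qquad q(s)=\E_s\int_{J_s}\psi e_v^2 .
\]
The second term in the definition of $\omega$ ensures that $\E\int_0^\zeta q\le\cE$. The next lemma says that infecting $u$ has little indirect effect on $v$ within one window.

\begin{lemma}\label{lem:couple}
With $\psi,H,q,\pi$ on the right-hand sides evaluated at $s$,
\begin{gather}
|\E_s\Lambda(s)|\le\sqrt{\psi Hq},\qquad |\E_s^u\Lambda(s)-\E_s\Lambda(s)|\lesssim\psi\,(\eps H+\sqrt{Hq}),\label{eq:couple}\\
\E_s\int_{J_s}\psi\kappa_v\le4\eps\psi H,\qquad \E_s^u\int_{J_s}\psi\kappa_v\ge\tfrac14\psi H(\pi-\eps)^+ .\label{eq:direct}
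\end{gather}
\end{lemma}

\begin{proof}
The first bound in~\eqref{eq:couple} is the Cauchy--Schwarz inequality, since $\psi$ is nonincreasing. The first bound in~\eqref{eq:direct} holds because $u$ is infected during $J_s$ with probability at most $dh=4\eps$.

For the other two bounds we couple the two laws. Let $\mathcal I$ be the set of nodes infected before $s$. Conditioning on $t_u=s$ affects only the edges from $\mathcal I$ to $u$. Therefore, if $(t_w)$ has the law of $\E_s$, the times
\[
t'_w=\min\{t_w,\ s+\dist_{G-\mathcal I}(u,w)\}\qquad(w\notin\mathcal I)
\]
have the law of $\E_s^u$. We use primes for quantities computed from these times. Let $K$ be the number of nodes $w\ne u$ with $\dist_{G-\mathcal I}(u,w)\le h$. Then $\E_sK\le g_u(h)\le\eps$. By~\eqref{eq:lastedge}, $v$ is one of these nodes with probability at most $2h$.

Fix $t\in J_s$. If $v$ is one of the $K$ nodes, we use the bound $|\psi'e'_v-\psi e_v|\le2d\,\psi(s)$, which contributes at most $16\eps\psi(s)$ in expectation. Otherwise $\ind[t\le t_v]=\ind[t\le t'_v]$. At most $K$ coordinates of $X(t)$ and $Y(t)$ in $W$ change, and $t$ is active in both processes. Hence $|e'_v-e_v|\le K$ and $0\le R'-R\le2K$. It follows that
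\[
0\le\psi(t)-\psi'(t)\le\psi(t)\min\{1,2K\psi(s)\}\le\psi(s)\sqrt{2K\psi(t)},
\]
and so
\[
|\psi'e'_v-\psi e_v|\le\psi(s)\Big(K+\sqrt{2K}\,\sqrt{\psi(t)}\,|e_v(t)|\Big).
\]
Integrating over $J_s$ and applying Cauchy--Schwarz proves~\eqref{eq:couple}.

Finally, with probability at least $\pi-\eps$, the time $s$ is calm in the unprimed process and $K=0$. On this event every $t\in J_s$ satisfies $\psi'(t)=\psi(t)\ge\psi(s)/2$ and $t\le t'_v$, so that $\kappa'_v(t)=\varphi(t-s)\ge1/2$. This proves~\eqref{eq:direct}.
\end{proof}

\begin{lemma}\label{lem:moments}
We have $|Z|,D\lesssim1$ and $\E Z^2,\E D^2\lesssim U$. Moreover, for absolute constants $c_0,C_0>0$,
\[
|\E Z-A\,\E D|\lesssim\eps\cA+\sqrt{\cA\cE}+\cE,\qquad \E D\ge c_0\cA-C_0\cE .
\]
\end{lemma}

\begin{proof}
Put $\rho=\sqrt\psi\,|e_u|$. For $s\le\zeta$ we have $\psi\hat\alpha\le1$ and $\psi\alpha\le1+\rho$. Also $\E\int_0^\zeta H\rho^2\le\cE$.

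\emph{Bias.} Under either conditional law, $F_v(s)$ has the same expectation as $\Lambda(s)+A\int_{J_s}\psi\kappa_v$. So~\eqref{eq:palm} gives
\[
\E Z_{uv}-A\,\E D_{uv}=\E\int_0^\zeta\Big[\alpha\,(\E_s^u\Lambda-\E_s\Lambda)+e_u\,\E_s\Lambda-A\hat\alpha\,\E_s\!\int_{J_s}\psi\kappa_v\Big]\,ds .
\]
By Lemma~\ref{lem:couple}, the absolute value of the integrand is
\[
\lesssim(1+\rho)(\eps H+\sqrt{Hq})\lesssim\eps H+\sqrt{Hq}+H\rho^2+q .
\]
Integrating and applying Cauchy--Schwarz gives the bound on the bias.

\emph{Signal.} Suppose that an epoch, cut off at $\zeta$, has length $L$. Its times of age less than $L/2$ are calm, and they carry at least a quarter of the integral of $H$ over it. Hence $\E\int_0^\zeta H\pi\ge\cA/4$. At active times $s\le\zeta$,
\[
\psi(\alpha+\beta)\ge\tfrac12\psi R-\psi(|e_u|+|e_v|)\ge\tfrac1{36}-18\psi(e_u^2+e_v^2),
\]
where we used $\psi R\ge1/9$ and $\psi|e|\le\frac1{72}+18\psi e^2$. By~\eqref{eq:palm} and~\eqref{eq:direct},
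\[
\E D\ge\tfrac14\,\E\int_0^\zeta\psi(\alpha+\beta)H(\pi-\eps)^+\ge\tfrac1{144}\big(\tfrac14-\eps\big)\cA-\tfrac92\cE .
\]

\emph{Second moments.} We have $|F_v|\le1+h$, and $|dM_u|$ has bounded mass. So $|Z|\lesssim1$ and $Z_{uv}^2\lesssim\int_{(0,\zeta]}F_v^2\,|dM_u|$. Since $\psi\hat\beta\le1$,
\[
F_v(s)^2\le\psi(s)\int_{J_s}\psi\,dN_v+H(s)^2 .
\]
Under either conditional law, the expectation of the last integral is at most that of $\Lambda(s)+2H(s)$. By~\eqref{eq:couple} this is $\lesssim H+\sqrt{Hq}$. Also $H\le h\le\psi(s)$, because $h(1+2d)\le1$. Therefore
\[
\E Z_{uv}^2\lesssim\E\int_0^\zeta\psi(\alpha+\hat\alpha)(H+\sqrt{Hq})\lesssim\E\int_0^\zeta(1+\rho)(H+\sqrt{Hq})\lesssim U .
\]
Finally $0\le D\le1$, and $\E D^2\le\E D\le\E\int_0^\zeta\psi(\alpha+\beta)H\lesssim U$.
\end{proof}

We turn to the updates. Let $\KL(a\|x)=\sum_w\big(a_w\ln(a_w/x_w)-a_w+x_w\big)$, and define the potential $\Phi=h\KL(a\|x)+h\KL(b\|y)$.

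\begin{lemma}\label{lem:learn}
One update decreases $\Phi$ by at least $\eps\,\Xi$, where $\Xi$ is a random variable with
\[
|\Xi|\lesssim1,\qquad \E\,\Xi^2\lesssim U,\qquad \E\,\Xi\ge\cE/2-O(\eps U).
\]
\end{lemma}

\begin{proof}
We have $|\nabla^u_w|\le22$, so $\eps|\nabla^u_w|\le1$. Step~4 of the algorithm is a multiplicative update followed by the relative-entropy projection onto the convex set $\cK$. Such a projection does not increase the divergence from any point of $\cK$~\cite{HW}, in particular from $a$. Using $e^s\le1+s+s^2$ for $|s|\le1$, we see that $h\KL(a\|x)$ decreases by at least $\eps(P_u-\eps Q_u)$, where
\[
P_u=h\,(a-x)\cdot\nabla^u=\int\omega\psi\,\bar e\,dM_u,\qquad Q_u=h\sum_wx_w(\nabla^u_w)^2,
\]
and $\bar e=(\alpha-x\cdot Y)\ind[t\le t_u]$. Take $\Xi=P_u+P_v-\eps(Q_u+Q_v)$. Both $|P_u|$ and $Q_u$ are $\lesssim hd\le1$.

Consider a time with $\omega>0$. If it is active, then $\bar e=e_u$. If it is inactive, then it is at most $\zeta$, so $\kappa_u=0$ and $e_u=\alpha$. In that case $x\cdot Y<1/8$, so either $\alpha=0$, or $\alpha\ge1/2$ and $\frac34e_u\le\bar e\le e_u$. In all cases
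\[
\bar e\,(e_u+A\kappa_u)\ge\tfrac12e_u^2-\kappa_u^2 .
\]
Since $\kappa_u$ vanishes up to time $\zeta$, we have $\E\int\omega\kappa_u^2\le\E\int_0^\zeta\big(\E_s\int_{J_s}X_v\big)\,ds\le4\eps\cA$. Hence $\E(P_u+P_v)\ge\cE/2-8\eps\cA$.

The measure $|dM_u|$ has intensity $\iota=(\alpha+\hat\alpha+AY_v)\ind[t\le t_u]\lesssim1/h$. Where $\omega>0$, the same case distinction shows that $\bar e^2\iota\le e_u^2\iota$ and $\psi\iota\lesssim\chi+\psi e_u^2$. We now apply Cauchy--Schwarz with respect to $|dM_u|$, and use $\omega\le2h$ and $\psi\,(x\cdot Y)\le1$:
\[
\E P_u^2\lesssim\E\int\omega^2\psi^2\bar e^2\iota\lesssim\cE,\qquad \E Q_u\lesssim\frac1h\,\E\int\omega^2\psi^2(x\cdot Y)\,\iota\lesssim\E\int\omega\psi\iota\lesssim U .
\]
Since $Q_u$ is bounded and nonnegative, also $\E Q_u^2\lesssim U$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $\cA_i,\cE_i,U_i$ be the values of $\cA,\cE,U$ for the guesses in round $i$. They are determined by the earlier traces. Put $\bar U=\sum_iU_i$. By Lemma~\ref{lem:US}, a large enough $C$ ensures that $\bar U\ge(c+3)\eps^{-2}\ln n$.

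Let $(\Upsilon_i)$ be any of the sequences $(Z_i)$, $(D_i)$, $(\Xi_i)$, and let $\Upsilon_i^*$ be the expectation of $\Upsilon_i$ given the earlier traces. By Lemmas~\ref{lem:moments} and~\ref{lem:learn}, $\Upsilon_i$ is bounded and its conditional second moment is at most $C_1U_i$, for an absolute constant $C_1$. For small $\eps$ and either sign, the process
\[
\exp\Big(\pm\eps\sum_{i\le k}(\Upsilon_i-\Upsilon_i^*)-C_1\eps^2\sum_{i\le k}U_i\Big),\qquad k=0,\dots,\ell,
\]
is therefore a supermartingale. By Markov's inequality, with probability at least $1-6n^{-c-3}\ge1-n^{-c}$ all three sequences satisfy
\[
\Big|\sum_i(\Upsilon_i-\Upsilon_i^*)\Big|\le C_1\eps\bar U+\frac{(c+3)\ln n}\eps\lesssim\eps\bar U .
\]
Assume this event. The potential is nonnegative, and initially it is at most $2h(d\ln n+1)\lesssim\eps\ln n$. So $\sum_i\Xi_i\lesssim\ln n\le\eps\bar U$, and Lemma~\ref{lem:learn} gives $\sum_i\cE_i\lesssim\eps\bar U$. Lemma~\ref{lem:moments} and Cauchy--Schwarz now give
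\[
\sum_iD_i\ge(c_0-O(\eps))\,\bar U,\qquad \Big|\sum_iZ_i-A\sum_iD_i\Big|\lesssim\sqrt\eps\,\bar U .
\]
If $\eps$ is a small enough absolute constant, the second quantity is less than $\frac12\sum_iD_i$, and the test is correct.
\end{proof}

{\bf Running time.} We count arithmetic operations and evaluations of elementary functions on real numbers. For $p=1$ all integrands are piecewise polynomial, with polynomially many explicit breakpoints, and can be integrated exactly. For $p<1$ we will use $T\le1$ and $1/h,1/p\le\ell$. The breakpoints, including $\zeta$, are still explicit, and between them the integrands have Lipschitz constants polynomial in $n$ and $\ell$. So quadrature computes $Z$, $D$ and the gradients to within $1/\ell$ in polynomial time. Errors of this size change the three sums in the last proof by $O(1)$, which is absorbed in $O(\eps\bar U)$.

\section{General Graphs}\label{sec:general}

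From now on $\eps$ is fixed, and implied constants may depend on it. ``With high probability'' means with probability at least $1-n^{-c}$, for a constant $c$ that can be made as large as we wish by increasing the constant in $\ell$. In particular we may take union bounds over pairs of nodes. In the upper bounds $\Delta$ serves only as a bound on the degrees, so there we assume that it exceeds a large absolute constant.

\subsection{The Upper Bound}

Let
\[
\delta=\min\Big\{\frac p2,\ \frac{\ln\Delta}{100\Delta}\Big\}.
\]
Then $e^{\Delta\delta}\le\Delta^{1/100}$, and we may assume $\delta\le\eps/4$. We must show that $O(n\delta^{-1}\log n)$ traces suffice. The algorithm uses two batches of $\ell=\lceil Cn\delta^{-1}\ln n\rceil$ traces each.

The first batch chooses the window lengths. Let $h_u$ be the least $t$ such that at least $\eps\ell/(2n)$ of its traces have $0<t_u\le t$, and let $h_u=\infty$ if there is no such $t$. Distance is symmetric, so $\Pr[0<t_u\le t]=g_u(t)/n$. The function $g_u$ is continuous and nondecreasing. Apply Chernoff's bound at the times when it crosses $\eps/4$ and $\eps$, or at infinity if it does not. With high probability, for every $u$,
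\begin{equation}\label{eq:hu}
g_u(t)\le\eps\ \text{ for all finite }t\le h_u,\qquad g_u(h_u)\ge\eps/4\ \text{ if }h_u<\infty .
\end{equation}
For a pair $u,v$ put $T=\delta$ and $h=\min\{\delta/4,h_u,h_v\}$. These parameters are admissible, because $\varphi\ge e^{-5/8}>1/2$ on $[0,5\delta/4]$. The second batch then decides the pair as follows.
\begin{itemize}
\item If $h=\delta/4$, use First-Edge: report an edge if and only if $u$ and $v$ are the first two nodes of some trace.
\item If $h<\delta/4$, run Algorithm~\ref{alg:test}.
\end{itemize}

In the first case there are no false positives. If $\{u,v\}$ is an edge, a trace begins with $u,v$ with probability at least $\frac1n\cdot\frac h4(1-h)^d\gtrsim\delta/n$. So the edge is found with high probability.

In the second case we have to show that $S\gtrsim\delta/n$. The difficulty is that the growth rate of $\nu$ may vary with the time and the source. We show that fast growth is always compensated by a large number of useful sources. Define
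\[
m(t)=\sum_{z\in W}\Pr[\dist^\circ(z,B)\le t],\qquad \mu(t)=\int_0^tm .
\]
Let $\Pi(t)$ be the expected number of paths in $G^\circ$ that end in $B$ and have length at most $t$, including paths with no edges. Note that $m\ge|B|$, and that $\Pi(t)\le|B|e^{\Delta t}$ by~\eqref{eq:count}.

\begin{lemma}\label{lem:paths}
For $t\le\delta$ we have $\Pi(t)\le3m(t)e^{2\mu(t)}$.
\end{lemma}

\begin{proof}
We work in $G^\circ$. To each path from $z$ to $B$ of length at most $t$, associate the sequence of its edge lengths, read from $z$ and followed by $\infty$. Call the path with the lexicographically smallest sequence \emph{canonical} for $z$. The expected total number of canonical paths is $m(t)$.

Fix a path $\gamma=(w_0,\dots,w_k)$ with $w_k\in B$ and $k\le\Delta^{1/4}$. Condition on its edge lengths $\xi_1,\dots,\xi_k$, and suppose that their sum is at most $t$. Put $r_i=t-\xi_1-\dots-\xi_i$ for $0\le i\le k$, and put $\xi_{k+1}=\infty$ and $r_{k+1}=0$. If $\gamma$ is not canonical, then the canonical path for $w_0$ leaves $\gamma$ at some $w_i$ along an edge shorter than $\xi_{i+1}$. According to whether or not it returns to $\gamma$, one of the following events occurs.
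\begin{itemize}
\item $E_*$: two distinct nodes of $\gamma$ are joined by a path of length at most $t$ that uses no edge of $\gamma$.
\item $E_{i,w}$, for some $0\le i\le k$ and some neighbor $w\notin\gamma$ of $w_i$: the edge $\{w_i,w\}$ has length $\xi<\xi_{i+1}$, and some path from $w$ to $B$ that avoids the nodes of $\gamma$ has length at most $r_i-\xi$.
\end{itemize}
By~\eqref{eq:count}, $\Pr[E_*]\le k^2\Delta^{1/100-1}\le1/2$. Since lengths have density at most $1$,
\[
\Pr[E_{i,w}]\le\int_{r_{i+1}}^{r_i}\Pr[\dist^\circ(w,B)\le s]\,ds .
\]
Each of these bounds is at most $\delta\le1/2$, and their sum over $i$ and $w$ is at most $\mu(t)$. All the events are decreasing in the lengths of the edges outside $\gamma$. By Harris's inequality~\cite{Harris}, their complements are positively correlated. So $\gamma$ is canonical with conditional probability at least $\frac12e^{-2\mu(t)}$.

Summing over $\gamma$, paths with at most $\Delta^{1/4}$ edges contribute at most $2m(t)e^{2\mu(t)}$ to $\Pi(t)$. Longer paths contribute at most
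\[
|B|\sum_{k>\Delta^{1/4}}\frac{(\Delta\delta)^k}{k!}\le|B|\,2^{-\Delta^{1/4}}e^{2\Delta\delta}\le|B|\le m(t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Sgeneral}
If~\eqref{eq:hu} holds and $h<\delta/4$, then $S\gtrsim\delta/n$.
\end{lemma}

\begin{proof}
We may assume $h=h_u$, so that $g_u(h)\ge\eps/4$. A path from a node of $W$ to $\{u,v\}$ begins with a path in $G^\circ$ that ends in $B$, followed by one of at most two edges. Using~\eqref{eq:lastedge} for the node $v$, and then Lemma~\ref{lem:paths}, we get
\[
\frac\eps4\le g_u(h)\le2h+2\int_0^h\Pi\le\frac\eps8+3\big(e^{2\mu(h)}-1\big).
\]
Hence $\mu(h)\gtrsim1$.

Divide time into phases in which $\mu$ doubles. For $k\ge0$ let $\mu_k=2^k\mu(h)$, define $s_k$ by $\mu(s_k)=\mu_k$, and put $\cP_k=(s_k,s_{k+1}]$ and $m_k=m(s_{k+1})$. Since $m$ is nondecreasing,
\begin{equation}\label{eq:phases}
s_1\le2h,\qquad m_k\ge\mu(h)/h\gtrsim1/h,\qquad m_k\,|\cP_{k+1}|\le2\mu_k .
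\end{equation}
Fix $k$ with $s_{k+1}\le\delta$. Let $\E^z$ and $\Pr^z$ refer to the source $z$, and note that $\sum_z\E^z\nu(t)\le\Pi(t)$. We estimate the total length of the sets $I_j\cap\cP_k$ and the number of them that are nonempty.

By Markov's inequality, $\sum_z\Pr^z[\int_0^\delta\nu>1]\le\delta\,\Pi(\delta)\le\delta\Delta^{1/100}|B|\le|B|/2$. Since $m\ge|B|$, it follows that
\[
\sum_z\E^z\sum_j|I_j\cap\cP_k|\ge\int_{\cP_k}\frac{m}2=\frac{\mu_k}2 .
\]
The number of nonempty sets $I_j\cap\cP_k$ is $0$ if $\nu(s_{k+1})=0$, and at most $1+\log_2\nu(s_{k+1})$ otherwise. By Jensen's inequality and Lemma~\ref{lem:paths},
\[
\sum_z\E^z\,\#\{j:I_j\cap\cP_k\ne\emptyset\}\le m_k\Big(1+\log_2\frac{\Pi(s_{k+1})}{m_k}\Big)\lesssim m_k(1+\mu_k)\lesssim m_k\mu_k .
\]
Apply~\eqref{eq:f} to the nonempty sets with $r=c_1/m_k$, where $c_1$ is a small absolute constant. By~\eqref{eq:phases} we have $r\le h$, and we obtain
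\[
\sum_z\E^z\sum_jf(|I_j\cap\cP_k|)\ge r\Big(\frac{\mu_k}2-O(rm_k\mu_k)\Big)\gtrsim\frac{\mu_k}{m_k}\ge\frac{|\cP_{k+1}|}2 .
\]
The phases $\cP_{k+1}$ with $s_{k+1}\le\delta$ cover $(s_1,\delta]$. Summing over $k$ and using the superadditivity of $f$, we conclude that $nS\gtrsim\delta-2h\ge\delta/2$.
\end{proof}

The second batch is independent of $h$. So Theorem~\ref{thm:test} and Lemma~\ref{lem:Sgeneral} show that every pair with $h<\delta/4$ is also decided correctly with high probability. For such a pair $h\gtrsim1/\Delta$, by~\eqref{eq:count} and~\eqref{eq:hu}, so the running time is polynomial. This proves the upper bound in Theorem~\ref{thm:general}.

\subsection{Lower Bounds}\label{sec:lower}

Write $\KL(G'\|G)$ for the Kullback--Leibler divergence of the law of one trace of $G'$ from the law of one trace of $G$. We use the following form of Fano's inequality~\cite{CT}. Suppose that $G_1,\dots,G_M$ are distinct graphs with $\KL(G_i\|G)\le\eta$ for all $i$. If an algorithm recovers each $G_i$ from $\ell$ traces with probability at least $2/3$, then
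\begin{equation}\label{eq:fano}
\ell\eta\ge\tfrac23\ln M-\ln2 .
\end{equation}

Let $G'$ be $G$ with the edge $\{u,v\}$ removed. Two point processes with the same initial law and intensities $r'_w\le r_w$ have divergence $\E'\sum_w\int\big(r'_w\ln(r'_w/r_w)-r'_w+r_w\big)\,dt$, by the likelihood formula in~\cite{Bremaud}. The integrand is at most $(r_w-r'_w)^2/r_w$. In our case the intensities differ only between the times $\sigma=\min(t_u,t_v)$ and $\sigma'=\max(t_u,t_v)$, and only for the later of the two nodes. If $r(t)$ is the intensity that $G$ assigns to that node, then
\begin{equation}\label{eq:kl}
\KL(G'\|G)\le\E_{G'}\int_\sigma^{\sigma'}\frac{\varphi(t-\sigma)^2}{r(t)}\,dt .
\end{equation}
The next lemma is proved in Appendix~\ref{app:clique}.

\begin{lemma}\label{lem:clique}
Let $G$ be a clique on $k\ge3$ nodes, and suppose that $p=1$ or $p(k-1)\ge64\ln k$. Let the source be either uniform or a fixed node other than $u$ and $v$. Then the right side of~\eqref{eq:kl} is $O(k^{-2}\log k)$.
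\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
We first show that $\Omega(n\log n/p)$ traces are needed. Let $G$ be a matching with $\lfloor n/2\rfloor$ edges. If $p\le1/2$, removing one edge gives divergence $\frac2n\ln\frac1{1-p}\le4p/n$, and~\eqref{eq:fano} applies with $M=\lfloor n/2\rfloor$. If $p>1/2$, delete each edge of $G$ independently with probability $1/2$. With at most $\frac14n\ln n$ traces, the coupon collector's bound shows that with probability $1-o(1)$ some matched pair contains no source. The traces then say nothing about its edge, so any algorithm succeeds with probability at most $\frac12+o(1)$.

If $p<1$ and $p\Delta<64\ln(\Delta+1)$, then $\Delta/\log\Delta\lesssim1/p$ and we are done. Otherwise let $k=\Delta+1$, and let $G$ consist of $\lfloor n/k\rfloor$ disjoint cliques of size $k$ together with isolated nodes. Consider the $M\ge n/2$ graphs obtained by removing one edge. The source falls in the affected clique with probability $k/n$. By Lemma~\ref{lem:clique} we may take $\eta\lesssim\log k/(nk)$, and~\eqref{eq:fano} gives $\ell\gtrsim n\Delta\log n/\log\Delta$.
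\end{proof}

\section{Complete Traces}\label{sec:complete}

In this section $p=1$, so that lengths are exponential with rate $1$, and $\delta=\ln\Delta/(100\Delta)$. The source may be far from $u$ and $v$, and the epidemic may already be very large when it arrives. One might fear that it then infects all of $B$ almost at once. The following lemma excludes this in every graph.

\begin{lemma}\label{lem:growth}
Let $\Delta$ be sufficiently large. In a graph of maximum degree at most $\Delta$, let $B$ be a set of at most $2\Delta$ nodes, and let $z$ be a node from which $B$ can be reached. Put $\tau=\dist(z,B)$. Then
\[
\E\,\#\{w\in B:\dist(z,w)\le\tau+\delta\}\le\tfrac12\sqrt\Delta .
\]
\end{lemma}

\begin{proof}
Geodesics are almost surely unique. By~\eqref{eq:count}, the nodes with $\dist(z,w)\le2\delta$ contribute at most $\Delta^{1/50}$. For any other node $w$ that is counted, let $\gamma_w$ be the shortest final segment of the geodesic from $z$ to $w$ whose length exceeds $2\delta$. Let $k_0=\lceil\frac12\ln\Delta\rceil$. If $\gamma_w$ has more than $k_0$ edges, then its last $k_0$ edges have total length at most $2\delta$. The expected number of such $w$ is at most
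\[
2\Delta\,\frac{(2\Delta\delta)^{k_0}}{k_0!}\le2\Delta\Big(\frac e{25}\Big)^{k_0}\le2 .
\]

Now fix a path $\gamma$ with $k\le k_0$ edges that ends at $w\in B$. Let $\Omega_\gamma$ be the event that $2\delta<\dist(z,w)\le\tau+\delta$ and $\gamma_w=\gamma$. Let $\Omega'_\gamma$ be its image under the map that halves the lengths of the edges of $\gamma$. This map has Jacobian $2^{-k}$ and does not decrease the density, so
\[
\Pr[\Omega_\gamma]\le2^{k_0}\Pr[\Omega'_\gamma].
\]

We claim that a configuration of lengths belongs to few of the events $\Omega'_\gamma$. Take a configuration in $\Omega'_\gamma$. Let $\dist'$ be its metric, let $w'$ be the node of $B$ closest to $z$ in this metric, and let $\tau$ refer to the configuration before halving. Shortening edges of a geodesic keeps it a geodesic. So $\gamma$ still consists of the last $k$ edges of the geodesic from $z$ to $w$, and $\dist'(z,w)<\tau$. Hence $\dist'(z,w')<\tau$, which forces the geodesic from $z$ to $w'$ to use an edge of $\gamma$. This geodesic therefore contains a node $w''$ of $\gamma$ other than its first node. By the minimality of $\gamma_w$ we have $\dist'(w'',w)\le\delta$, and by the choice of $w'$ we have $\dist'(w'',w')\le\dist'(w'',w)$. Thus $w$ lies within distance $2\delta$ of $w'$.

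Given the configuration, $w$ and $k$ determine $\gamma$. Let $K^*$ be the largest number of nodes in a ball of radius $2\delta$ centered in $B$. We have shown that $\sum_\gamma\Pr[\Omega'_\gamma]\le k_0\,\E K^*$.

A ball with $i$ nodes grows at rate at most $i\Delta$. So its size at radius $2\delta$ is dominated by the size of a Yule process of rate $\Delta$, which is geometric with mean $e^{2\Delta\delta}=\Delta^{1/50}$. A union bound over $B$ gives $\E K^*\lesssim\Delta^{1/50}\log\Delta$. Since $2^{k_0}\le2\Delta^{0.35}$, the three contributions add up to $O(\Delta^{0.37}\log^2\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
\emph{Upper bound.} Take $\ell=\lceil C\Delta^2\ln n/\ln\Delta\rceil$, $T=\infty$ and $h=\eps/(2\Delta)$. These parameters are admissible by~\eqref{eq:count}. Fix a pair $u,v$ and a source $z\in W$. Since $G$ is connected, $B$ can be reached from $z$ in $G^\circ$. Apply Lemma~\ref{lem:growth} to $G^\circ$. With probability at least $1/2$ we have $\nu(\tau+\delta)\le\sqrt\Delta\le1/\delta$. On this event the interval $(\tau,\tau+\delta]$ is covered by at most $\ln\Delta$ of the sets $I_j$. Using~\eqref{eq:f} with $r=\min\{h,\delta/(2\ln\Delta)\}\gtrsim1/\Delta$, we get $\sum_jf(|I_j|)\ge r\delta/2$. Therefore
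\[
S\gtrsim\Pr[z\in W]\cdot\frac{\log\Delta}{\Delta^2}.
\]
If $\Pr[z\in W]\ge1/4$, then Algorithm~\ref{alg:test} decides the pair correctly with high probability. If $\Pr[z\in W]\le3/4$, then so does First-Edge, because an edge $\{u,v\}$ opens a trace with probability at least $1/(4\Delta)$. We use Algorithm~\ref{alg:test} if at least half of the observed sources lie in $W$, and First-Edge otherwise. By Chernoff's bound, this selects a valid method with high probability.

\emph{Lower bound.} Take $\lfloor n/(\Delta+1)\rfloor$ disjoint cliques of size $\Delta$, and arrange the remaining nodes in a path. Choose one node of each clique as its port, and join the ports to distinct nodes of the path. The resulting graph $G$ is connected and has maximum degree $\Delta$, since $\Delta\ge3$. At least $n/8$ clique edges are not incident to a port, and removing any one of them leaves the graph connected.

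Each clique is attached by a cut edge. So, from its first infection onward, it evolves as an isolated clique whose source is either uniform or the port. By~\eqref{eq:kl} and Lemma~\ref{lem:clique}, each of these removals gives divergence $O(\Delta^{-2}\log\Delta)$. Then~\eqref{eq:fano} gives $\ell\gtrsim\Delta^2\log n/\log\Delta$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The worst-case trace complexity is now known up to a constant factor, both for general graphs and for complete traces, and polynomial time suffices to attain it. Cliques and matchings are the hardest instances. The part of a trace after its first edge is useful even in the worst case, where for $p=1$ it is worth a factor of order $\log\Delta$.

We have not determined the leading constants. Those in our analysis are large, and we have not tested the algorithm experimentally. Our proofs also rely on all edges having the same known law, with a hazard rate that is bounded and positive near zero. It would be interesting to find the optimal bounds for unknown and unequal rates, and for delays whose density vanishes at zero.

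\appendix

\section{Proof Deferred from Section~\ref{sec:lower}}\label{app:clique}

\begin{proof}[Proof of Lemma~\ref{lem:clique}]
All probabilities refer to $G'$, the clique without the edge $\{u,v\}$. Let $L=\int_0^\infty\varphi=\ln\frac1{1-p}$ and $t^*=p(1+L)$. Both are infinite when $p=1$. On $[0,t^*]$ we have $\varphi\ge1/(p+e)\ge1/4$. We split the integral in~\eqref{eq:kl} at $t^*$.

For $1\le j\le k-1$, let \emph{stage $j$} be the period in which exactly $j$ nodes are infected. Before time $t^*$, stage $j$ ends at rate at least
\[
\frac{j(k-j)-1}4\ge\frac{j(k-j)}8=:\lambda_j ,
\]
and during this stage the integrand is at most $1/r\le4/j$. The integrand vanishes unless $u$ or $v$ is among the first $j$ infected nodes, an event that is determined when the stage begins. Up to and including time $\sigma$, the epidemic has the same law as in the full clique. By symmetry, this event therefore has probability at most $2j/k$ for either choice of source. So the times before $t^*$ contribute at most
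\[
\sum_{j=1}^{k-1}\frac{2j}k\cdot\frac4j\cdot\frac8{j(k-j)}=\frac{128}{k^2}\sum_{j=1}^{k-1}\frac1j\lesssim\frac{\log k}{k^2}.
\]
This completes the proof when $p=1$.

Let $p<1$. Since $r(t)\ge\varphi(t-\sigma)$, the times after $t^*$ contribute at most $L$, and they contribute nothing if all nodes are infected by time $t^*$. The probability that some node is still uninfected is at most the probability that a sum of independent exponential variables of rates $\lambda_1,\dots,\lambda_{k-1}$ exceeds $t^*$. Put $\theta=(k-1)/16$. Then $\theta\le\lambda_j/2$ for all $j$, and $\theta t^*\ge4(1+L)\ln k\ge4\ln k+L$ by the hypothesis on $p$. The exponential Markov inequality bounds this probability by
\[
e^{-\theta t^*}\prod_{j=1}^{k-1}\frac1{1-\theta/\lambda_j}\le\exp\Big(-\theta t^*+2\theta\sum_{j=1}^{k-1}\frac1{\lambda_j}\Big)\le\exp\big(-4\ln k-L+2(1+\ln k)\big)=\frac{e^{2-L}}{k^2}.
\]
As $Le^{-L}\le1$, the times after $t^*$ contribute $O(k^{-2})$.
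\end{proof}

\begin{thebibliography}{99}

\bibitem{ACKP} B.~Abrahao, F.~Chierichetti, R.~Kleinberg, and A.~Panconesi. Trace complexity of network inference. In \emph{KDD}, pages 491--499, 2013. Full version: arXiv:1308.2954.

\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities for the time constant in first-passage percolation. \emph{Annals of Applied Probability}, 3, 1993.

\bibitem{Bremaud} P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

\bibitem{BGS} G.~Bresler, D.~Gamarnik, and D.~Shah. Learning graphical models from the Glauber dynamics. \emph{IEEE Transactions on Information Theory}, 64, 2018.

\bibitem{CCD} V.~Chernozhukov, D.~Chetverikov, M.~Demirer, E.~Duflo, C.~Hansen, W.~Newey, and J.~Robins. Double/debiased machine learning for treatment and structural parameters. \emph{The Econometrics Journal}, 21, 2018.

\bibitem{CPH} A.~M. Christgau, L.~Petersen, and N.~R. Hansen. Nonparametric conditional local independence testing. arXiv:2203.13559, 2022.

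\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{DGSS} H.~Daneshmand, M.~Gomez-Rodriguez, L.~Song, and B.~Sch\"olkopf. Estimating diffusion network structures: recovery conditions, sample complexity and soft-thresholding algorithm. In \emph{ICML}, 2014. arXiv:1405.2936.

\bibitem{DMT} M.~Dreveton, P.~M\"urmann, and P.~Thiran. Estimation and recovery of a planted dense subgraph from a single network cascade. arXiv:2610.08766, 2026.

\bibitem{GLK} M.~Gomez-Rodriguez, J.~Leskovec, and A.~Krause. Inferring networks of diffusion and influence. In \emph{KDD}, 2010.

\bibitem{Harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society}, 56, 1960.

\bibitem{HW} M.~Herbster and M.~K. Warmuth. Tracking the best linear predictor. \emph{Journal of Machine Learning Research}, 1, 2001.

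\bibitem{HC} J.~Hoffmann and C.~Caramanis. Learning graphs from noisy epidemic cascades. arXiv:1903.02650, 2019.

\bibitem{KW} J.~Kivinen and M.~K. Warmuth. Exponentiated gradient versus gradient descent for linear predictors. \emph{Information and Computation}, 132, 1997.

\bibitem{KM} A.~Klivans and R.~Meka. Learning graphical models using multiplicative weights. In \emph{FOCS}, 2017. arXiv:1706.06274.

\bibitem{MS} E.~Mossel and A.~Sridhar. Finding super-spreaders in network cascades. In \emph{COLT}, 2024. arXiv:2403.03205.

\bibitem{NS} P.~Netrapalli and S.~Sanghavi. Learning the graph of epidemic cascades. In \emph{SIGMETRICS}, pages 211--222, 2012.

\bibitem{PH} K.~Park and J.~Honorio. Information-theoretic lower bounds for recovery of diffusion network structures. In \emph{ISIT}, pages 1346--1350, 2016.

\bibitem{PAH} J.~Pouget-Abadie and T.~Horel. Inferring graphs from cascades: a sparse recovery framework. In \emph{ICML}, pages 977--986, 2015.

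\bibitem{SP} R.~D. Shah and J.~Peters. The hardness of conditional independence testing and the generalised covariance measure. \emph{Annals of Statistics}, 48, 2020.

\end{thebibliography}

\end{document}
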